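\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The twisted additive divisor problem via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

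\begin{abstract}
  We give a short proof of Cowan's asymptotic formula for
  $$\sum_{n \le X} \frac{\sigma_{2u}(n,\chi)\sigma_{2v}(n-k,\psi)}{n^{u+v}},$$
  with an error term which is smaller unless $\Re(u) = \Re(v) = 0$. The main terms come from the hyperbola method and a Jacobi sum. In place of a spectral expansion we use only a bound for the norm of the resolvent of the Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\tau(\chi)$ for the Gauss sum of a Dirichlet character $\chi$. Put $\sigma_s(0,\chi) \coloneqq 0$ and, for nonzero integers $n$,
\[
  \sigma_s(n,\chi) \coloneqq \sum_{d \mid n,\ d>0} \chi(d)d^s.
\]

\begin{theorem}\label{maintheorem}
  Fix
  \begin{itemize}
  \item an integer $k \ge 1$ and a prime $N$,
  \item even characters $\chi,\psi$ mod $N$, with none of $\chi$, $\psi$, $\chi\psi$ trivial,
  \item $u,v \in \C$ with $|\Re(u)| + |\Re(v)| < \thalf$,
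  \item $\eps > 0$.
  \end{itemize}
  Let $\alpha$ be the larger and $\beta$ the smaller of $|\Re(u)|$ and $|\Re(v)|$. Then, as $X \to \infty$,
  \begin{align*}
    \sum_{1 \le n \le X} \frac{\sigma_{2u}(n,\chi)\sigma_{2v}(n-k,\psi)}{n^{u+v}}
    = \frac{L(1-2u,\chi)L(1-2v,\psi)}{L(2-2u-2v,\chi\psi)}\sigma_{-1+2u+2v}(k,\chi\psi)\frac{X^{1-u-v}}{1-u-v}&\\
    + \,\frac{\tau(\overline{\chi\psi})}{\tau(\overline{\chi})\tau(\overline{\psi})}\frac{L(1+2u,\overline{\chi})L(1+2v,\overline{\psi})}{L(2+2u+2v,\overline{\chi\psi})}\frac{\sigma_{1+2u+2v}(k,\chi\psi)}{k^{1+2u+2v}}\frac{X^{1+u+v}}{1+u+v}&\\
    + \,\cO\!\left(X^{\frac23 + \frac{\alpha}{2} + \frac{\beta}{6} + \eps}\right)&.
  \end{align*}
\end{theorem}

This formula is due to Cowan \cite[Thm.\ 1.1]{cowan}, who states it for nonzero $u,v$. Since $|\Re(u+v)| + |\Re(u-v)| = 2\alpha$, the exponent of his error term is, apart from $\eps$,
\begin{equation}\label{comparison}
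  1 + \alpha + \beta - \frac{1+2\alpha+2\beta}{3+2\alpha}
  = \frac{2+\alpha+\beta}{3} + \frac{2\alpha}{3}\cdot\frac{1+2\alpha+2\beta}{3+2\alpha}
  \ge \frac23 + \frac{5\alpha}{9} + \frac{\beta}{3}.
\end{equation}
Thus Theorem \ref{maintheorem} contains his theorem.

The only earlier proof we know of is the one in \cite{cowan}. It regularizes a product of two Eisenstein series and computes the continuous and discrete parts of its spectral expansion. It then bounds a fourth moment of Maass form $L$-functions, using the Hoffstein--Lockhart estimate, approximate functional equations and the spectral large sieve. We use none of these, and we use neither the Kuznetsov formula nor Weil's bound. The one deep fact we quote is that the nonzero spectrum of the Laplacian for $\Gamma(N)$ lies above $\tfrac29$, which follows from the Kim--Sarnak bound. Such a bound is implicitly needed in \cite{cowan} as well, since an exceptional eigenvalue $s(1-s)$ would in general contribute a term of size $X^s$ there.

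Our proof has three steps. In Section \ref{sec:hyperbola} we write the sum as a weighted count of solutions of $ad-bc=k$ with $c,d \ll \sqrt X$. For fixed $c,d$ the solutions form a progression, and its density gives the main terms. In Section \ref{sec:poincare} we bound sums of Kloosterman sums with arbitrary coefficients. The idea is that a suitable Poincar\'e series is nearly an eigenfunction of the Laplacian, so that self-adjointness controls its norm. In Section \ref{sec:asymptotics} we use this to bound the total discrepancy of the progressions.

The ingredients come from earlier work. The use of the hyperbola method for the additive divisor problem goes back to Ingham \cite{ingham}. Deshouillers and Iwaniec \cite{DI} obtained the exponent $\tfrac23$ in the classical case from sums of Kloosterman sums and the Kuznetsov formula; see also \cite{motohashi, GG}. Bounding Selberg's Kloosterman zeta function \cite{selberg} through the norm of the resolvent is the idea of Goldfeld and Sarnak \cite{GS}. Their estimate loses powers of the frequencies, which we cannot afford. To avoid the loss we use Niebur's $I$-Bessel Poincar\'e series \cite{niebur}, truncated in the manner of \cite{CdV, MW}, and treat all frequencies at once. The bound this gives is the one that the Kuznetsov formula and a short-interval large sieve \cite{jutila} would suggest, so its interest lies in its proof. Our framework of periodic weights on a determinant equation follows Grimmelt and Merikoski \cite{GM1}. In \cite{GM2} they too avoid the Kuznetsov formula and the large sieve, but for non-oscillating test functions, leaving sharp cutoffs to a sequel.

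There is one step in the arXiv version of \cite{cowan} which we could not verify. The proof of Lemma 6.4 there bounds $\sum_{n \le t^2} (n^{-\sigma} + |t|^{2-4\sigma}n^{\sigma-1})^2$ by $1+|t|^{2-4\sigma+\eps}$, whereas for $\sigma < \thalf$ the first term already exceeds $|t|^{4-8\sigma}$. Allowing for this appears to turn $3+2\alpha$ into $3+4\alpha$ on the left of \eqref{comparison}. Our argument is independent of \cite{cowan}, and shows that the theorem there is correct as stated.

\section{Background}

We may assume that $\eps < \min(\tfrac{1}{10}, \thalf - \alpha - \beta)$. Implied constants may depend on $k,N,u,v,\eps$, but exponents written as $\cO(1)$ are absolute. We put $e(x) \coloneqq e^{2\pi i x}$, and for real $t$ we always write
\[
  T \coloneqq 1+|t|.
\]
Fix a smooth function $W$ on $[0,\infty)$ which equals $1$ on $[0,\thalf]$ and satisfies $W(r) + W(1/r) = 1$. It vanishes on $[2,\infty)$.

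\subsection{The sawtooth function}

Let $B(x) \coloneqq x - \lfloor x \rfloor - \thalf$. For $H \ge 1$ one has \cite[Ch.\ 4]{IK}
\begin{equation}\label{sawtooth}
  B(x) = -\sum_{0<|m|\le H} \frac{e(mx)}{2\pi i m} + \cO\!\left(\frac{1}{1 + H\operatorname{dist}(x,\Z)}\right).
\end{equation}
We also use van der Corput's classical estimate.

\begin{lemma}[{\cite[Ch.\ 2]{kratzel}}]\label{vdc}
  If a real function $\varphi \in C^2(I)$ satisfies $\varphi'' \asymp \lambda > 0$ on an interval $I$, then
  \[
    \sum_{j \in I \cap \Z} B(\varphi(j)) \ll |I|\lambda^{\frac13} + \lambda^{-\half} + 1.
  \]
\end{lemma}

\subsection{An oscillatory integral}

\begin{lemma}\label{oscillatory}
  Let $f$ be smooth and supported in $[\tfrac15,5]$. For real $\lambda, t$ and any $j \ge 0$,
  \[
    J_f(\lambda,t) \coloneqq \int_0^\infty f(\xi)\xi^{-it}e(\lambda\xi)\,d\xi \ll T^{-\half}\min\!\left(\frac{T}{1+|\lambda|}, \frac{1+|\lambda|}{T}\right)^{j}.
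  \]
  For each $j$, the implied constant is at most a multiple of some fixed $C^l$ norm of $f$.
\end{lemma}

\begin{proof}
  The second derivative test gives the bound $T^{-1/2}$. If the minimum is less than a small constant, then the derivative of the phase has size $T + |\lambda|$, and we integrate by parts repeatedly.
\end{proof}

\subsection{Bessel functions}

For $\Re(s) > -\thalf$, define the normalized $I$-Bessel function
\[
  G_s(y) \coloneqq \sum_{j=0}^\infty \frac{y^{2j}}{j!\,(s+\half)_j}, \qquad\text{where } (p)_j \coloneqq p(p+1)\cdots(p+j-1).
\]
Let $\Delta \coloneqq y^2(\partial_x^2 + \partial_y^2)$. Differentiating term by term shows that, for real $\lambda$,
\begin{equation}\label{eigenfunction}
  \big(\Delta + s(1-s)\big)\, y^s G_s(\pi\lambda y)e(\lambda x) = 0.
\end{equation}

\begin{lemma}\label{bessel}
  If $0 \le \Re(s) \le 2$ and $t,y$ are real with $|y| \le T/16$, then $|G_s(y)| + |G_s'(y)| \ll e^{|s-it|}$.
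\end{lemma}

\begin{proof}
  Put $p = s+\thalf$, and suppose first that $|y| \le |p|/4$. Multiplying the series by its conjugate and using Vandermonde's identity, as in \cite[\S 5.41]{watson}, gives
  \[
    |G_s(y)|^2 = \sum_{j=0}^\infty \binom{2j + 2\Re(s) - 1}{j}\frac{y^{2j}}{|(p)_j|^2} \ll \sum_{j=0}^\infty \left|\frac{2y}{p}\right|^{2j} \ll 1.
  \]
  The same holds for $G_{s+1}(y)$, and $G_s'(y) = 2yG_{s+1}(y)/p$. If instead $|y| > |p|/4$, then $|s-it| \ge |t| - |p| \ge 12|y| - 1$. In this case termwise comparison with $G_0(y) = \cosh 2y$ suffices.
\end{proof}

\subsection{The Laplacian}

Let $\cX \coloneqq \Gamma(N)\backslash\HH$, with the measure $d\mu = y^{-2}dx\,dy$. As $\cX$ is complete, $\Delta$ is self-adjoint on the space of functions in $L^2(\cX)$ whose distributional Laplacian is in $L^2(\cX)$. On the subspace $L_0^2(\cX)$ of functions with mean zero, the spectrum of $-\Delta$ is contained in $[\tfrac{975}{4096},\infty)$. This is \cite[App.\ 2]{kim} for cusp forms, and the rest of the spectrum is $[\tfrac14,\infty)$ \cite[Ch.\ 7 and 11]{iwaniec}. Define the notched strip
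\[
  \cD \coloneqq \left\{s : \thalf+\eps \le \Re(s) \le 2\right\} \setminus \left\{s : \Re(s) < \tfrac23,\ |\Im(s)| < 1\right\}.
\]

\begin{lemma}\label{resolvent}
  For $s \in \cD$, the resolvent $(\Delta + s(1-s))^{-1}$ on $L_0^2(\cX)$ is holomorphic and has norm $\cO(|s|^{-1})$.
\end{lemma}

\begin{proof}
  The norm is the reciprocal of the distance from $s(1-s)$ to the spectrum. For $|\Im(s)| \ge 1$, use $\Im(s(1-s)) = (1-2\Re(s))\Im(s)$. On the remaining compact rectangle, $s(1-s)$ is either nonreal or at most $\tfrac29 < \tfrac{975}{4096}$.
\end{proof}

\section{Hyperbola decomposition}\label{sec:hyperbola}

In the following definition $k$ may be any nonzero integer.

\begin{definition}\label{weight_def}
  Let $\cM$ be the set of integer matrices $g = \left(\begin{smallmatrix} a&b\\c&d \end{smallmatrix}\right)$ of determinant $k$. A \textit{weight} is a function $\omega:\cM \to \C$ which depends only on $g$ mod $N$ and satisfies $\omega(-g) = \omega(g)$ and $|\omega| \le 1$. For $c,d \ge 1$ and $n \in \Z$, put $\omega_{c,d}(n) \coloneqq \omega(g)$ if some $g \in \cM$ has bottom row $(c,d)$ and $ad = n$, and $\omega_{c,d}(n) \coloneqq 0$ otherwise. This function of $n$ has period $Ncd$ and is supported on at most $N|k|$ residue classes. Its \textit{density} and \textit{discrepancy} are
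  \[
    \rho(c,d) \coloneqq \frac{1}{Ncd}\sum_{n \bmod Ncd}\omega_{c,d}(n), \qquad
    \delta_{c,d}(x) \coloneqq -\sum_{n \bmod Ncd}\omega_{c,d}(n)\,B\!\left(\frac{x-n}{Ncd}\right).
  \]
\end{definition}

Counting each residue class separately, we have
\begin{equation}\label{counting}
  \sum_{x_1 < n \le x_2}\omega_{c,d}(n) = \rho(c,d)(x_2-x_1) + \delta_{c,d}(x_2) - \delta_{c,d}(x_1).
\end{equation}
We will need four weights, each paired with two exponents:
\[
  \begin{array}{c|cccc}
    \omega(g) & \chi(a)\psi(b) & \chi(a)\psi(c) & \chi(d)\psi(b) & \chi(d)\psi(c)\\ \hline
    (u',v') & (u,v) & (u,-v) & (-u,v) & (-u,-v)
  \end{array}
\]
In each case we put $F(c,d,x) \coloneqq W_{u'}(d^2/x)W_{v'}(c^2/x)$, where $W_s(r) \coloneqq r^{-s}W(r)$. This vanishes unless $c,d \le \sqrt{2x}$.

\begin{lemma}\label{hyperbola}
  Up to an error $\cO(X^{1/2})$, the sum in Theorem \ref{maintheorem} is the sum over the four weights of
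  \begin{equation}\label{three_terms}
    \int_k^X \sum_{c,d \ge 1} \rho(c,d)F(c,d,x)\,dx
    + \bigg[\sum_{c,d \ge 1} F(c,d,x)\delta_{c,d}(x)\bigg]_{x=k}^{x=X}
    - \int_k^X \sum_{c,d \ge 1} \partial_xF(c,d,x)\,\delta_{c,d}(x)\,dx.
  \end{equation}
\end{lemma}

\begin{proof}
  The terms with $n \le k$ contribute $\cO(1)$. Insert $1 = W(d/a) + W(a/d)$ into $n^{-u}\sigma_{2u}(n,\chi) = \sum_{ad=n}\chi(a)(a/d)^u$, and exchange $a$ and $d$ in the second part. This gives
  \[
    \frac{\sigma_{2u}(n,\chi)}{n^u} = \sum_{ad=n}\Big(\chi(a)W_u(d^2/n) + \chi(d)W_{-u}(d^2/n)\Big).
  \]
  Expand $\sigma_{2v}(n-k,\psi)$ in the same way as a sum over $bc = n-k$. Replacing $(1-k/n)^vW_{\pm v}(c^2/(n-k))$ by $W_{\pm v}(c^2/n)$ changes the $n^{\text{th}}$ term of the full sum by $\cO(n^{\alpha+\beta-1+\eps})$, for a total of $\cO(X^{1/2})$. What remains for each weight is $\sum_{c,d}\sum_{k<n\le X}\omega_{c,d}(n)F(c,d,n)$, and we sum by parts using \eqref{counting}.
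\end{proof}

The first term of \eqref{three_terms} is governed by the series $\fS(s,w) \coloneqq \sum_{c,d \ge 1}\rho(c,d)d^{-2s}c^{-2w}$, which converges absolutely for $\Re(s),\Re(w) > 0$.

\begin{lemma}\label{singular_series}
  For the weights $\chi(a)\psi(c)$ and $\chi(d)\psi(b)$ we have $\fS = 0$. For $\chi(d)\psi(c)$ and $\chi(a)\psi(b)$ we have, respectively,
  \begin{align*}
    \fS(s,w) &= \frac{L(1+2s,\chi)L(1+2w,\psi)}{L(2+2s+2w,\chi\psi)}\,\sigma_{-1-2s-2w}(k,\chi\psi),\\
    \fS(s,w) &= \frac{\tau(\overline{\chi\psi})}{\tau(\overline\chi)\tau(\overline\psi)}\frac{L(1+2s,\overline\chi)L(1+2w,\overline\psi)}{L(2+2s+2w,\overline{\chi\psi})}\frac{\sigma_{1+2s+2w}(k,\chi\psi)}{k^{1+2s+2w}}.
  \end{align*}
\end{lemma}

\begin{proof}
  The density vanishes unless $r = \gcd(c,d)$ divides $k$. Write $c = rc'$, $d = rd'$, $k = rk'$. The possible top rows are $(a,b) = (a_0 + jc', b_0 + jd')$ with $j \in \Z$, so $rc'd'\rho(c,d)$ is the average of $\omega(g)$ over $j$ mod $N$.

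  For $\chi(d)\psi(c)$ the average is $\chi\psi(r)\chi(d')\psi(c')$. For $\chi(a)\psi(c)$ it is zero, because either $N \mid c$ or $a$ runs over all classes mod $N$. Likewise it is zero for $\chi(d)\psi(b)$.

  For $\chi(a)\psi(b)$ the average is zero if $N \mid c'd'$, because one of $a,b$ is then constant mod $N$ and the other runs over all classes. Otherwise we substitute $l = ad' = bc' + k'$, and the average becomes
  \[
    \frac{\overline\chi(d')\overline\psi(c')}{N}\sum_{l \bmod N}\chi(l)\psi(l-k')
    = \overline\chi(d')\overline\psi(c')\,\chi\psi(k')\frac{\tau(\chi)\tau(\psi)}{N\tau(\chi\psi)}
    = \overline\chi(d')\overline\psi(c')\,\chi\psi(k')\frac{\tau(\overline{\chi\psi})}{\tau(\overline\chi)\tau(\overline\psi)}.
  \]
  Here we evaluated a Jacobi sum (both sides vanish if $N \mid k'$), and used the relation $\tau(\chi)\tau(\overline\chi) = N$ for each of the three even primitive characters. Finally we sum over $r \mid k$ and coprime $c',d'$. Removing the coprimality condition by M\"obius inversion produces the $L$-function in the denominator.
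\end{proof}

\begin{lemma}\label{main_term}
  The first term of \eqref{three_terms} equals $\displaystyle \fS(u',v')\frac{X^{1+u'+v'}}{1+u'+v'} + \cO\big(X^{\half+\eps}\big)$.
\end{lemma}

\begin{proof}
  The Mellin transform $\widetilde W(s) = -s^{-1}\int_0^\infty W'(r)r^s\,dr$ of $W$ decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$. By Mellin inversion,
  \[
    \sum_{c,d \ge 1}\rho(c,d)F(c,d,x) = \frac{1}{(2\pi i)^2}\int_{(1)}\int_{(1)}\widetilde W(s-u')\widetilde W(w-v')\,\fS(s,w)\,x^{s+w}\,ds\,dw.
  \]
  By Lemma \ref{singular_series}, in the region $\Re(s+w) \ge -\thalf+\eps$ the function $\fS$ is holomorphic and grows polynomially in vertical strips. Move the $s$-contour left to the edge of this region, crossing $s = u'$. In the residue, do the same with the $w$-contour. It crosses $w = v'$ because $\Re(u'+v') > -\thalf+\eps$. We obtain $\fS(u',v')x^{u'+v'} + \cO(x^{-1/2+\eps})$, which we integrate over $x$.
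\end{proof}

Lemmas \ref{singular_series} and \ref{main_term} give exactly the two main terms of Theorem \ref{maintheorem}. It remains to bound the terms involving $\delta_{c,d}$.

\section{Poincar\'e series construction}\label{sec:poincare}

In this section $k$ is any nonzero integer, $\omega$ is any weight, and $C \ge 1$. For a fixed $c \ge 1$, the value $\omega(g)$ depends only on $a$ and $d$ mod $Nc$.

\begin{definition}\label{K_def}
  Let $V(r) \coloneqq \exp(-\log^2 r)$. For bounded functions $\Phi,\Psi$ on $\R/\Z$ and real $t$, put
  \[
    S(c) \coloneqq \sum_{\substack{a,d \bmod Nc\\ ad \equiv k \bmod c}}\omega(g)\,\Phi\!\left(\frac{a}{Nc}\right)\Psi\!\left(\frac{d}{Nc}\right),
    \qquad
    \cK_t(\Phi,\Psi) \coloneqq \sum_{c=1}^\infty V\!\left(\frac cC\right)\left(\frac cC\right)^{-2it}S(c).
  \]
\end{definition}

The sum $S(c)$ has $\cO(c)$ terms. We write $\widehat\Phi(m)$ for the Fourier coefficients of $\Phi$, and set $\|\Phi\|_2^2 \coloneqq \sum_m|\widehat\Phi(m)|^2$ and $\|\Phi\|_* \coloneqq \sum_m|m\widehat\Phi(m)|$.

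\begin{proposition}\label{kloosterman}
  Let $A \ge 1$, and let $\Phi,\Psi$ be trigonometric polynomials of degree at most $AT$ with $\widehat\Phi(0) = 0$. Then
  \[
    \cK_t(\Phi,\Psi) \ll A^{\cO(1)}C^{2\eps}\,T^{\half}\|\Psi\|_2\left(\big(C + C^{\frac43}T^{-1}\big)\|\Phi\|_2 + \|\Phi\|_*\right).
  \]
\end{proposition}

Negating the top row of $g$ changes the sign of $k$ and reflects $\Phi$, so we may assume $k > 0$. For the rest of the section $\eps \le \Re(s) \le 2$, and
\[
  f_1 \lesssim f_2 \quad\text{means}\quad f_1 \ll \big(Ae^{|s-it|}\big)^{\cO(1)}f_2.
\]
For example, $|s| \lesssim T \lesssim |s|$. The exponential loss is harmless because the Mellin transform of $V$ is a Gaussian.

Put $Y \coloneqq 1/(200A)$ and $\Omega \coloneqq \{z = x+iy : 0 \le x \le N,\ Y/2 \le y \le 2Y\}$. Define
\[
  h_\Phi(z) \coloneqq W\!\left(\frac yY\right)y^s\sum_m\widehat\Phi(m)\,G_s\!\left(\frac{\pi my}{N}\right)e\!\left(\frac{mx}{N}\right),
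  \qquad
  q_\Phi \coloneqq \big(\Delta + s(1-s)\big)h_\Phi,
\]
and define $h_\Psi, q_\Psi$ in the same way. By \eqref{eigenfunction}, the only terms which survive in $q_\Phi$ are those in which $W$ is differentiated. Hence $q_\Phi$ is supported on $Y/2 \le y \le 2Y$, and at most one derivative falls on $y^sG_s(\pi my/N)$. That function and its derivative are $\lesssim T$ by Lemma \ref{bessel}. Parseval's identity in $x$ therefore gives
\begin{equation}\label{q_bound}
  \|q_\Phi\|_{L^2(\Omega)} \lesssim T\|\Phi\|_2, \qquad \|q_\Psi\|_{L^2(\Omega)} \lesssim T\|\Psi\|_2.
\end{equation}

Let $U$ be the group generated by $\left(\begin{smallmatrix} 1&N\\0&1 \end{smallmatrix}\right)$. To a $U$-invariant function $h$ on $\HH$ we attach the $\Gamma(N)$-invariant Poincar\'e series
\[
  \cP h(z) \coloneqq \sum_{g \in U\backslash\cM}\omega(g)h(gz).
\]
We need two facts about it. First, for integrable $h$,
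\begin{equation}\label{unfolding}
  \int_{\cX}\cP h\,d\mu = \kappa\int_{U\backslash\HH}h\,d\mu,
\end{equation}
with $\kappa \ll 1$ independent of $h$. To see this, restrict $h$ to the strip $0 \le x < N$, sum over all of $\cM$, and unfold each of the finitely many cosets $g\Gamma(N)$, on which $\omega$ is constant. Second, uniformly for $z \in \HH$ and $0 < \eta \le 1$,
\begin{equation}\label{multiplicity}
  \#\{g \in U\backslash\cM : \Im(gz) \ge \eta\} \ll \eta^{-1}.
\end{equation}
Indeed $\Im(gz) = ky/|cz+d|^2$, so $(cz+d)/\sqrt y$ is a vector of length at most $\sqrt{k/\eta}$ in a lattice of covolume $1$. Two such vectors are either parallel or make an angle of at least $\eta/k$. Each direction accounts for $\cO(1)$ cosets, since $\gcd(c,d) \mid k$.

\begin{lemma}\label{continuation}
  The series $\cP h_\Phi$ converges for $\Re(s) > 1$. As an element of $L^2(\Omega)$ it continues holomorphically to $s \in \cD$, where $\|\cP h_\Phi\|_{L^2(\Omega)} \lesssim \|\Phi\|_2$.
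\end{lemma}

\begin{proof}
  By \eqref{multiplicity}, the series $\cP q_\Phi$ has $\cO(A)$ nonzero terms at each point. The Cauchy--Schwarz inequality, \eqref{unfolding} for the weight $1$, and \eqref{q_bound} then give $\|\cP q_\Phi\|_{L^2(\cX)} \lesssim T\|\Phi\|_2$. For $\Re(s) > 1$, applying \eqref{multiplicity} with dyadic $\eta$ shows that $\cP h_\Phi$ converges absolutely and is bounded. Both series have mean zero, by \eqref{unfolding} and $\widehat\Phi(0) = 0$. Since $\Delta$ commutes with the action of $\cM$, we have $(\Delta+s(1-s))\cP h_\Phi = \cP q_\Phi$ as distributions. Therefore
  \[
    \cP h_\Phi = \big(\Delta+s(1-s)\big)^{-1}\cP q_\Phi.
  \]
  By Lemma \ref{resolvent}, the right side is holomorphic on $\cD$ and has $L^2(\cX)$ norm $\lesssim \|\Phi\|_2$. Finally, $\Omega$ contains $\cO(A)$ points of each $\Gamma(N)$-orbit, by \eqref{multiplicity} with $k=1$.
\end{proof}

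The next two lemmas extract the sums $S(c)$ from $\cP h_\Phi$.

\begin{lemma}\label{remainder}
  For $z \in \Omega$ and $\Re(s) > 1$,
  \begin{equation}\label{expansion}
    \cP h_\Phi(z) = 2\sum_{\substack{g \in U\backslash\cM\\ c>0}}\omega(g)\,\Phi\!\left(\frac{a}{Nc}\right)\frac{k^s}{c^{2s}}\left(\frac{y}{|z+d/c|^2}\right)^s + R_s(z),
  \end{equation}
  where $R_s(z)$ continues holomorphically to $\eps \le \Re(s) \le 2$ and is $\lesssim \|\Phi\|_*$ there.
\end{lemma}

\begin{proof}
  The function $y^{-s}h_\Phi(z)$ is smooth on $y \ge 0$ and equals $\Phi(x/N)$ at $y=0$. By Lemma \ref{bessel}, it and its gradient are $\lesssim \|\Phi\|_*$. We put the $\cO(1)$ terms with $c=0$ into $R_s$, and pair each remaining $g$ with $-g$. For $c>0$ we have $|gz - a/c| = k/(c|cz+d|)$, and $c+|d| \lesssim |cz+d|$ on $\Omega$. Hence
  \[
    h_\Phi(gz) - \Phi\!\left(\frac{a}{Nc}\right)\Im(gz)^s \lesssim \frac{\|\Phi\|_*}{c\,(c+|d|)^{1+2\Re(s)}}.
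  \]
  The sum of the right side over $c \ge 1$ and $d \in \Z$ converges uniformly for $\Re(s) \ge \eps$.
\end{proof}

\begin{lemma}\label{green}
  Let $\gamma(s) \coloneqq 2\sqrt\pi\,\Gamma(s+\thalf)/\Gamma(s)$. For $\Re(s) > 1$ and real $\xi$,
  \[
    \int_\HH\left(\frac{y}{|z-\xi|^2}\right)^s q_\Psi(z)\,d\mu = -\gamma(s)\,\Psi\!\left(\frac\xi N\right).
  \]
\end{lemma}

\begin{proof}
  By linearity we may take $\Psi(\theta) = e(n\theta)$. Put
  \[
    I(y) \coloneqq W\!\left(\frac yY\right)y^sG_s\!\left(\frac{\pi ny}{N}\right), \qquad
    K(y) \coloneqq \int_\R\left(\frac{y}{x^2+y^2}\right)^s e\!\left(\frac{nx}{N}\right)dx = y^{1-s}\int_\R\frac{e(nry/N)}{(1+r^2)^s}\,dr.
  \]
  The kernel $(y/|z|^2)^s$ is annihilated by $\Delta + s(1-s)$, so $K'' = \nu K$ with $\nu(y) = (2\pi n/N)^2 + s(s-1)/y^2$. The integral in the lemma is $e(n\xi/N)$ times
  \[
    \int_0^\infty K\,(I'' - \nu I)\,dy = -\lim_{y \to 0}\,(KI' - K'I) = -(2s-1)\int_\R\frac{dr}{(1+r^2)^s} = -\gamma(s).\qedhere
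  \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{kloosterman}]
  Let $\Re(s) > 1$. Multiply \eqref{expansion} by $q_\Psi(-\bar z)$ and integrate over $\Omega$. The sum in \eqref{expansion} runs over $c \ge 1$, $d \in \Z$ and $a$ mod $Nc$ with $ad \equiv k$ mod $c$. Increasing $d$ by $Nc$ translates $z$ by $N$, so each class $d$ mod $Nc$ unfolds to an integral over $\HH$. Substituting $z \mapsto -\bar z$ and applying Lemma \ref{green} with $\xi = d/c$, we find
  \begin{equation}\label{zeta_identity}
    Z(s) \coloneqq \sum_{c=1}^\infty\frac{S(c)}{c^{2s}} = \frac{1}{2k^s\gamma(s)}\int_\Omega\big(R_s(z) - \cP h_\Phi(z)\big)\,q_\Psi(-\bar z)\,d\mu.
  \end{equation}
  On the other hand, Mellin inversion gives
  \[
    \cK_t(\Phi,\Psi) = \frac{1}{i\sqrt\pi}\int_{(2)}Z(s)\,C^{2s}e^{(s-it)^2}\,ds.
  \]
  The Gaussian absorbs any fixed power of $e^{|s-it|}$. Also $1/\gamma(s)$ is holomorphic, and is $\lesssim T^{-1/2}$ by Stirling's formula.

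  By \eqref{q_bound} and Lemma \ref{remainder}, the part of \eqref{zeta_identity} involving $R_s$ is $\lesssim T^{1/2}\|\Psi\|_2\|\Phi\|_*$. For this part we move the contour to $\Re(s) = \eps$. By \eqref{q_bound} and Lemma \ref{continuation}, the part involving $\cP h_\Phi$ is $\lesssim T^{1/2}\|\Psi\|_2\|\Phi\|_2$ on $\cD$. For this part we move the contour to the left edge of $\cD$. Away from the notch, $|C^{2s}| = C^{1+2\eps}$. On the notch, $|C^{2s}| \le C^{4/3}$ and $|s-it| \ge |t|-1$, so the Gaussian also supplies a factor $T^{-1}$.
\end{proof}

\section{Partial sum asymptotics}\label{sec:asymptotics}

\begin{proposition}\label{discrepancy}
  Let $k \neq 0$, let $\omega$ be a weight, and let $x \ge 1$ and $1 \le C,D \ll \sqrt x$. Let $f$ be smooth and supported in $[\thalf,2]^2$, with derivatives of each order $j \ge 0$ bounded by $\cO_j(1)$. Then
  \[
    \sum_{c,d \ge 1}f\!\left(\frac cC,\frac dD\right)\delta_{c,d}(x) \ll \min\!\left(CD,\ \ x^{\frac13}\min(C,D)^{\frac43},\ \ x^{\frac23+\eps}\right).
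  \]
\end{proposition}

\begin{proof}
  The first bound holds because $\delta_{c,d} \ll 1$, and it allows us to assume that $x$ is large. Exchanging the columns of $g$ turns $\delta_{c,d}(x)$ into a discrepancy $\delta_{d,c}(x-k)$ for determinant $-k$. We may therefore also assume that $C \le D$. By definition,
  \begin{equation}\label{delta_formula}
    \delta_{c,d}(x) = -\sum_{\substack{a \bmod Nc\\ ad \equiv k \bmod c}}\omega(g)\,B\!\left(\frac{x}{Ncd} - \frac{a}{Nc}\right).
  \end{equation}

  \textit{The second bound.} Fix $c$ and the classes of $a$ and $d$ mod $Nc$. There are $\cO(C^2)$ choices, and each determines $\omega(g)$. Write $d = d_0 + Ncj$. Then $j$ runs over an interval of length $\cO(D/C)$, and the argument of $B$ has second derivative $\asymp xC/D^3$ in $j$. By Lemma \ref{vdc} and partial summation, the sum over $j$ is
  \[
    \ll (x/C^2)^{\frac13} + \big(D^3/(xC)\big)^{\half} + 1 \ll (x/C^2)^{\frac13},
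  \]
  as $C \le D \ll \sqrt x$. Multiplying by $C^2$ gives the second bound.

  \textit{The third bound.} By the first bound we may assume that $H \coloneqq CDx^{-2/3} \ge 1$. We apply \eqref{sawtooth} in \eqref{delta_formula}. To bound the error, choose the representatives $n = ad$ with $|n-x| \le Ncd/2$. Each contributes $\cO((1+|n-x|x^{-2/3})^{-1})$. Since $d \mid n$ and $c \mid n-k$, a given $n \ne 0,k$ occurs for $\cO(x^{\eps/2})$ pairs $(c,d)$, while $0$ and $k$ occur for $\cO(\sqrt x)$ pairs. The total error is thus $\cO(x^{2/3+\eps})$, and we are left with
  \begin{equation}\label{fourier_sum}
    \sum_{0<|m|\le H}\frac{1}{2\pi im}\sum_{c,d \ge 1}f\!\left(\frac cC,\frac dD\right)e\!\left(\frac{mx}{Ncd}\right)\sum_{\substack{a \bmod Nc\\ ad \equiv k \bmod c}}\omega(g)\,e\!\left(-\frac{ma}{Nc}\right).
  \end{equation}
  Put
  \[
    \xi \coloneqq \frac{CD}{cd}, \qquad \zeta \coloneqq \frac{Cd}{Dc}, \qquad P \coloneqq \frac{x}{NCD}, \qquad Q \coloneqq \frac{D}{NC}.
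  \]
  Then $x/(Ncd) = P\xi$, $d/(Nc) = Q\zeta$ and $\xi\zeta = (C/c)^2$. Moreover $1 \ll Q \ll P$ and $PQ \asymp x/C^2$.

  The quotient $f(c/C,d/D)/(\xi V(c/C))$ is a smooth function of $(\xi,\zeta)$ supported in $[\tfrac14,4]^2$. Expand it in a Fourier series on $[0,8]^2$, and multiply by a fixed cutoff in each variable. The coefficients decay faster than any power, and the bounds below depend linearly on fixed $C^l$ norms of the two factors. It is therefore enough to treat the case
  \[
    f(c/C,d/D) = V(c/C)\,\xi f_1(\xi)f_2(\zeta),
  \]
  with $f_1,f_2$ as in Lemma \ref{oscillatory}. By Mellin inversion,
  \[
    \xi f_1(\xi)e(mP\xi) = \frac{1}{2\pi}\int_\R J_{f_1}(mP,t)\,\xi^{it}\,dt, \qquad\text{and}\qquad \xi^{it} = (c/C)^{-2it}\zeta^{-it}.
  \]
  Now sum $f_2(\zeta)\zeta^{-it}$ over each class $d$ mod $Nc$ by Poisson summation. This turns \eqref{fourier_sum} into $\frac{1}{2\pi}\int_\R\cK_t(\Phi_t,\Psi_t)\,dt$, where
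  \[
    \Phi_t(\theta) \coloneqq \sum_{0<|m|\le H}\frac{J_{f_1}(mP,t)}{2\pi im}\,e(-m\theta), \qquad
    \Psi_t(\theta) \coloneqq Q\sum_{n \in \Z}J_{f_2}(-nQ,t)\,e(n\theta).
  \]
  Let $A \coloneqq x^\eps$. By Lemma \ref{oscillatory} with large $j$ and the trivial bound $\cK_t(\Phi,\Psi) \ll C^2\sup|\Phi|\sup|\Psi|$, it costs $\cO(1)$ to delete all the terms of $\Phi_t$ and $\Psi_t$ except those with
  \[
    T/A \le |m|P \le AT, \qquad |n|Q \le AT.
  \]
  We do so. Both polynomials now have degree $\cO(AT)$, and $\Phi_t = 0$ unless $P/A \le T \le AHP \le Ax^{1/3}$. For such $T$ we have $Q \ll AT$, so there are $\cO(AT/P)$ values of $m$ and $\cO(AT/Q)$ values of $n$. The bound $J_{f_i} \ll T^{-1/2}$ then gives
  \[
    \|\Phi_t\|_2^2 \ll AP/T^2, \qquad \|\Phi_t\|_* \ll AT^{\half}/P, \qquad \|\Psi_t\|_2^2 \ll AQ.
  \]
  Since $C\sqrt{PQ} \asymp \sqrt x$ and $\sqrt Q \ll P$, Proposition \ref{kloosterman} yields
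  \[
    \cK_t(\Phi_t,\Psi_t) \ll A^{\cO(1)}\left(x^{\half}T^{-\half} + x^{\half}C^{\frac13}T^{-\frac32} + T\right).
  \]
  The integral of each of the three terms over $T \le Ax^{1/3}$ is $\ll A^{2}x^{2/3}$. As $\eps$ can be taken arbitrarily small, the third bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
  By Lemmas \ref{hyperbola}, \ref{singular_series} and \ref{main_term}, it suffices to show that
  \begin{equation}\label{goal}
    \sum_{c,d \ge 1}F^*(c,d,x)\,\delta_{c,d}(x) \ll x^{\frac23+\frac\alpha2+\frac\beta6+\eps}
  \end{equation}
  for $x \ge 1$, where $F^*$ is either $F$ or $x\,\partial_xF$. A smooth dyadic partition of unity splits $F^*$ into $\cO(\log^2 2x)$ pieces of the form
  \[
    (x/C_0^2)^\alpha\,(x/D_0^2)^\beta\,f(c/C,d/D), \qquad C_0 \coloneqq \min(C,D), \quad D_0 \coloneqq \max(C,D),
  \]
  with $C,D,f$ as in Proposition \ref{discrepancy}. The minimum of the three bounds in that proposition is at most their weighted geometric mean
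  \[
    (C_0D_0)^{2\beta}\,\Big(x^{\frac13}C_0^{\frac43}\Big)^{\frac{3(\alpha-\beta)}{2}}\Big(x^{\frac23+\eps}\Big)^{1-\frac{3\alpha+\beta}{2}}
    \le C_0^{2\alpha}D_0^{2\beta}\,x^{\frac23-\frac\alpha2-\frac{5\beta}{6}+\eps}.
  \]
  Each piece therefore contributes $\cO(x^{2/3+\alpha/2+\beta/6+\eps})$. Summing over the pieces and renaming $\eps$ gives \eqref{goal}.
\end{proof}

\end{document}
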